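\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hV}{\hat{V}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Metric-based Hamiltonians and the first law\\ for horizons without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the off-shell Hamiltonian derivation of the first law of isolated
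horizon mechanics to all spherical non-expanding horizons of Einstein-Maxwell
theory. No symmetry is assumed, and magnetic charge and a cosmological
constant are allowed. The inner boundary is required only to be null, to have
zero expansion, and to be presented in a standard form that excludes no
geometry. Isolation, rigid rotation, and the zeroth and first laws then follow
from the variation of the action. The allowed horizon energies are the
functions of area, charge, and an angular momentum vector. We also prove a
converse. If the variation of any energy measured away from the horizon is
determined by the variation of the horizon geometry, then it equals
$\kappa\,\delta A/8\pi+\vec\Omega\cdot\delta\vec J+\Phi\,\delta Q$ and is the
flux of a Killing field tangent to the horizon. No asymptotic conditions are
needed. For the Brown-York energy, this happens exactly when the time flow
prescribed at the outer boundary extends to such a Killing field.
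\end{abstract}

\section{Introduction}

The first law of black hole mechanics was discovered as a relation between
neighbouring stationary, axisymmetric spacetimes \cite{BCH}. Much of the later
work on it can be read as an attempt to shed those two adjectives. An ordinary
first law asks that a system be in equilibrium. It does not ask the same of
the laboratory, and it does not ask that the system have a particular shape.

Isolated horizons dealt with the laboratory. Ashtekar and collaborators showed
that the horizon alone need be in equilibrium, and that the first law is then
the condition for time evolution to be Hamiltonian \cite{AFK,ABL}. Booth
\cite{Booth} recovered this from a metric-based Hamiltonian of Brown-York type
\cite{BY}, with variations that are not restricted to solutions. His boundary
is a rigidly rotating horizon. Thus axial symmetry, the field equations at the
horizon, the zeroth law, and an adapted flow of time are all assumed at the
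outset. He observed that the symmetry serves mainly to select a rotation that
the variations do not affect, and left open how such a rotation might be
assigned to a general horizon.

There has since been a good deal of progress on the shape. The boundary terms
for more general horizons were studied in \cite{CJK,BF}. Korzy\'nski
\cite{Kor} defined an angular momentum from the conformal Killing fields of a
cross-section. He noted that it is not differentiable everywhere and that its
axis is sometimes undefined, and he deferred the first law to later work.
Ashtekar, Khera, Kolanowski, and Lewandowski singled out a canonical round
metric on every horizon \cite{AKKL1}, and found horizon charges on a phase
space of vacuum solutions with fixed conformal structure \cite{AKKL2}. Most
recently Ashtekar, Paraizo, and Shu \cite{APS} have used these constructions
to extend their first law, whose intensive parameters are taken from the Kerr
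family, to uncharged horizons without axial symmetry. To our knowledge none of
these works supplies an off-shell action for all horizons, or determines which
horizon energies such an action permits.

A second question concerns energy measured outside the horizon. On a stationary
background it obeys the first law for all perturbations. Sudarsky and Wald
argued that the converse should hold as well \cite{SW}, and McCormick
\cite{McC}, building on Bartnik's phase space \cite{Bartnik}, proved a version
of this for asymptotically flat data. There the form of the law is assumed,
the lapse is taken to vanish at the inner boundary, and axial symmetry is
assumed in order to identify that boundary with a bifurcation surface. One may
still ask whether a distorted black hole could obey some other law, with extra
work terms for its shape or its multipoles.

In this paper we answer both questions for spherical horizons in
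Einstein-Maxwell theory. Theorem \ref{T1} gives an off-shell variational
principle that accommodates every non-expanding horizon. Axial symmetry is
dropped, and the other assumptions of \cite{Booth} listed above become
equations of motion. The theorem also classifies the possible horizon
energies. Its geometric ingredients are borrowed: we evaluate the rotation
integrals of \cite{Kor} in the round metric of \cite{AKKL1}, and add the
electromagnetic terms. Keeping all three rotations gives a Hamiltonian that is
smooth even where the angular momentum vanishes. Theorem \ref{T2} shows that
there is no other law. If the variation of an energy measured away from the
horizon is determined in any way by the horizon geometry, then it has the
usual three terms and comes from a Killing field tangent to the horizon.

The paper is arranged as follows. Section \ref{setup} fixes notation and
introduces the standard form of a horizon and its charges. Section \ref{calcs}
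varies the action. Section \ref{phys} extracts the laws of horizon mechanics
and calibrates the energy. Section \ref{BYsec} proves the converse and applies
it to the Brown-York energy, and section \ref{discuss} discusses the scope of
the results. Appendix \ref{app} proves the lemma on the linearized constraints
that is used in section \ref{BYsec}.

\section{Set-up}
\label{setup}

We set $G=c=1$ and take all fields to be smooth up to the boundary. Our
extrinsic curvatures have the opposite sign to those of \cite{Booth}.

\subsection{The 3D perspective}

Let $\Sigma$ be a compact, connected, oriented three-manifold whose boundary
consists of an inner sphere $S$ and an outer sphere $B$. The canonical data
are $z=(h_{ab},P^{ab},\cA_a,\Pi^a)$, where
\[
P^{ab}=\frac{\sqrt h}{16\pi}(K^{ab}-Kh^{ab}),\qquad
\Pi^a=-\frac{\sqrt h}{4\pi}E^a ,
\]
and $\cA$ is a connection on a fixed $U(1)$ bundle with curvature $F$. The
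constraints are
\begin{align*}
\cH&=\frac{\sqrt h}{16\pi}\left(K_{ab}K^{ab}-K^2-R+2\Lambda+2E_aE^a
+F_{ab}F^{ab}\right),\\
\cH_a&=-2D_bP^b{}_a+F_{ab}\Pi^b,\qquad \cQ=\partial_a\Pi^a .
\end{align*}
With multipliers $\xi=(N,V^a,\chi)$ we write
$C[\xi]=\int_\Sigma(N\cH+V^a\cH_a+\chi\cQ)$. Hamilton's equations include
\be
\label{ham}
\dot h_{ab}=2NK_{ab}+\Lie_Vh_{ab},\qquad
\dot\cA_b=-NE_b+V^aF_{ab}-\partial_b\chi .
\ee

On either boundary let $n$ be the unit normal pointing in the direction from
$S$ to $B$, so into $\Sigma$ at $S$ and out of it at $B$. The induced metric
is $\sigma_{ab}$ and its area density is $\ep$. A hat denotes a tangential
part, and $V_\perp=V^an_a$. We define
\[
k_{ab}=\tfrac12\Lie_n\sigma_{ab},\quad l_{ab}=\hat K_{ab},\quad
w_a=\sigma_a^bK_{bc}n^c,\quad q=\frac{\ep}{4\pi}E^an_a ,
\]
and write $k$ and $l$ for the traces. We will also need
\[
\Theta_{ab}=k_{ab}+l_{ab},\qquad \theta=k+l,\qquad
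f_a=\sigma_a^b(n^cF_{cb}-E_b).
\]

\subsection{The 4D perspective}

A history with $N>0$ defines a spacetime with unit normal $u$ and time flow
$T=Nu+V$. The surface $S$ sweeps out a hypersurface $\Delta$, which is null
with normal $u+n$ when $V_\perp=N$. Then $\theta$ is the expansion of $u+n$,
and $f$ is the radiative part of the Maxwell field on $\Delta$. As in
\cite{Booth} we leave the scale of the null normal free and write
$\ell=e^\eta(u+n)$. Its rotation one-form $\omega$ and the surface gravity
$\kappa$ are
\be
\label{omkap}
\omega=w+d\eta,\qquad \kappa=\kappa_0+\dot\eta-\hV(\eta),\qquad
\kappa_0\equiv\partial_nN+V_\perp K_{nn}.
\ee
Here $\kappa$ is $Ne^{-\eta}$ times the acceleration of $\ell$.

Suppose that the constraints hold, and that $V_\perp=N$ and $\theta=0$ on $S$.
Then Hamilton's equations give, on $S$,
\begin{align}
\dot\sigma&=\Lie_{\hV}\sigma+2N\Theta,\label{e1}\\
\dot\theta&=-N\left(|\Theta|^2+2|f|^2\right),\label{e2}\\
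\dot w&=\Lie_{\hV}w+d\kappa_0-\dv(N\Theta)+N\varrho,\label{e3}\\
\dot{\hA}&=\iota_{\hV}\hat F-d\chi+Nf,\label{e4}\\
\dot q&=\Lie_{\hV}q+\frac{\ep}{4\pi}\dv(Nf).\label{e5}
\end{align}
Equations (\ref{e1}) and (\ref{e4}) are projections of (\ref{ham}), and
(\ref{e5}) is the normal part of Amp\`ere's law. Equations (\ref{e2}) and
(\ref{e3}) are the Raychaudhuri and Damour equations \cite{GJ}. The one-form
$\varrho$ is the tangential part of the spacetime Ricci tensor contracted with
$u+n$. For a Maxwell field it is linear in $f$, and so vanishes wherever $f$
does.

These identities use the field equations only on $\Sigma$ itself. They are
also linear in $\xi$. They therefore remain true if $N=V_\perp$ vanishes or
changes sign on $S$.

\subsection{Horizons and their charges}

\subsubsection{Definitions}

\begin{defn}
A {\bf non-expanding horizon} is a null boundary $\Delta$ on which $\theta=0$
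and the field equations hold. Its {\bf geometry} on a cross-section is
$(\sigma,dw,q,\hat F)$.
\end{defn}

By (\ref{e2}) such a horizon has $\Theta=0$ and $f=0$. The other four
equations then show that its geometry is dragged along the generators. A
rigidly rotating horizon \cite{ABL,Booth} has in addition a preferred class of
normals and a rotational symmetry. We assume neither.

\begin{defn}
Let $\sigma_0$ be a unit round metric on $S$, with Cartesian coordinate
functions $x_i$. A metric $\sigma$ is {\bf balanced} with respect to
$\sigma_0$ if it is conformal to $\sigma_0$ and $\oint x_i\,\ep=0$ for
$i=1,2,3$.
\end{defn}

Every metric on $S$ is balanced with respect to exactly one unit round metric
\cite{AKKL1}; the normalization goes back to Hersch \cite{Hersch}. By
uniqueness, this assignment commutes with diffeomorphisms. It is also smooth
in parameters. Indeed uniformization is smooth in parameters \cite{ES}, and
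the derivative of the balancing condition along the proper conformal
transformations is, up to sign, the positive definite matrix
$\oint(\delta_{ij}-x_ix_j)\,\ep$.

Now fix $\sigma_0$ once and for all. Let $\ep_0$ be its area form and
$\varphi_i$ its rotation generators, so that $\iota_{\varphi_i}\ep_0=dx_i$.
The bundle fixes the magnetic charge $Q_m=\oint\hat F/4\pi$, and we choose a
connection $\cA_0$ on $S$ with curvature $Q_m\ep_0$.

\begin{defn}
The fields on $S$ are in {\bf standard form} if $\sigma$ is balanced with
respect to $\sigma_0$, and the one-forms $\omega=w+d\eta$ and
$\fa=\hA-\cA_0$ are divergence-free. We write $\cD$ for the space of all such
$(\sigma,\omega,q,\fa)$.
\end{defn}

In two dimensions the divergence conditions are conformally invariant, so
either $\sigma$ or $\sigma_0$ may be used in them. Any fields can be put in
standard form. A diffeomorphism balances $\sigma$, and two Poisson equations
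then determine $\eta$ and the gauge up to constants. Since $H^1(S)=0$, the
resulting element of $\cD$ is fixed by the geometry up to a rotation.

\subsubsection{Charges on the horizon}

On $\cD$ we define
\be
\label{charges}
A=\oint\ep,\qquad Q=\oint q,\qquad
J_i=\oint\left(-\frac{\ep}{8\pi}\,\omega(\varphi_i)+q\,m_i\right),
\ee
where $m_i=\fa(\varphi_i)-Q_mx_i$. Rotations act on $\vec J$ as on a vector,
so $|\vec J|$ is an invariant of the geometry.

If the geometry has a rotational symmetry $\varphi$, then $\varphi$ preserves
the canonical round metric and is a combination of the $\varphi_i$. The vector
$\vec J$ lies along its axis. For $Q_m=0$ the component along that axis is the
$J_\Delta$ of \cite{ABL,Booth}. The choice of gauge does not matter in that
case, because $\varphi$ preserves $\ep$ and $q$.

\begin{lem}
\label{L1}
The map $(A,Q,\vec J):\cD\to(0,\infty)\times\mathbb R\times\mathbb R^3$ and
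its differential are onto. Any two points of a level set are joined by a
smooth path in that level set.
\end{lem}

To see this, note that a balanced $\sigma$ is determined by $\ep$, which
ranges over a convex cone, while $q$, $\fa$, and $\omega$ range over vector
spaces. The one-forms $\sigma_0(\varphi_j,\cdot)$ are divergence-free, and the
matrix $\oint\ep\,\sigma_0(\varphi_i,\varphi_j)$ is positive definite. Adding
these forms to $\omega$ therefore changes $\vec J$ by any desired amount and
leaves $A$ and $Q$ alone. Since $A$ and $Q$ can be varied freely, the first
claim follows. For the second, join the two points by a straight line in
$(\ep,\omega,q,\fa)$ and correct $\omega$ along the way by the same forms.

\section{The metric-based Hamiltonian}
\label{calcs}

Let $L$ be the linearization of the constraints $(\cH,\cH_a,\cQ)$ and $L^*$
its formal adjoint. Up to sign, the components of $L^*\xi$ are the right-hand
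sides of Hamilton's equations. The boundary term that relates $L$ to $L^*$ is
known \cite{BY,Booth,BF}, but we need it with no boundary conditions imposed
and in our own conventions, so we derive it.

Work at $B$, where $n$ points outward, and put $\delta h=h^{ab}\delta h_{ab}$
and $X_a=\sigma_a^b\,\delta h_{bc}\,n^c$. The scalar curvature in $C[\xi]$
contributes
\[
-\frac1{16\pi}\oint\ep\left[Nn^a(D^b\delta h_{ab}-D_a\delta h)
-n^a\delta h_{ab}D^bN+\delta h\,\partial_nN\right].
\]
The variation of the mean curvature satisfies
$n^a(D^b\delta h_{ab}-D_a\delta h)=-2\delta k-k^{ab}\delta\sigma_{ab}-\dv X$.
The terms in $X$ then form a divergence, and what remains is
\[
\frac1{8\pi}\oint\left[N\ep\,\delta k+\tfrac12N\ep\,k^{ab}\delta\sigma_{ab}
-\partial_nN\,\delta\ep\right].
\]
With $p^{ab}=P^{ab}/\sqrt h$, the gravitational momentum constraint
contributes
$\oint[V_\perp\ep\,p^{ab}\delta h_{ab}-2V^a\delta(\ep\,p_a{}^bn_b)]$. Using
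$\delta n^a=-\frac12\delta h_{nn}n^a-X^a$ and $p_{nn}=-l/16\pi$, this becomes
\[
\frac1{8\pi}\oint\left[V_\perp\ep\,\delta l
+\tfrac12V_\perp\ep\,l^{ab}\delta\sigma_{ab}-V_\perp K_{nn}\delta\ep
-\hV^a\delta(\ep w_a)\right].
\]
Finally, the magnetic energy, the Poynting term, and the Gauss constraint give
\[
\oint\left[\frac{\ep}{4\pi}(Nn^cF_c{}^a-V_\perp E^a)\,\delta\hA_a
+q\hV^a\delta\hA_a-\chi\,\delta q\right].
\]
Call the sum of these three contributions $-\beta_\xi$. Explicitly,
\begin{align}
\beta_\xi(\delta z)={}&\frac1{8\pi}\oint\Big[\kappa_0\,\delta\ep
+\hV^a\delta(\ep w_a)-\ep(N\delta k+V_\perp\delta l)
-\tfrac12\ep(Nk^{ab}+V_\perp l^{ab})\delta\sigma_{ab}\Big]\nonumber\\
&+\oint\Big[\chi\,\delta q-q\hV^a\delta\hA_a
-\frac{\ep}{4\pi}(Nn^cF_c{}^a-V_\perp E^a)\,\delta\hA_a\Big].
\label{beta}
\end{align}
Every term is odd in $n$, so the contribution from $S$ has the opposite sign:
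\be
\label{green}
\int_\Sigma\xi\cdot L\,\delta z=\int_\Sigma\delta z\cdot L^*\xi
+\beta^S_\xi(\delta z)-\beta^B_\xi(\delta z).
\ee

We can now say which histories enter the variational principle.

\begin{defn}
A history $(z,\xi,\eta)$ with $N>0$ is {\bf admissible} if at every time
i) $V_\perp=N$ and $\theta=0$ on $S$, ii) the fields on $S$ are in standard
form, and iii) on $B$, $V_\perp=0$ and $\sigma$, $\hA$, $N$, $\hV$, and $\chi$
take prescribed values.
\end{defn}

No field equation is imposed anywhere. On $S$ the shear, the radiation field
$f$, the shift $\hV$, and the functions $\kappa$ and $\chi$ are all arbitrary.
At $B$ we use the Brown-York term
\be
\label{HB}
H_B=\oint_B\left[\frac{\ep}{8\pi}\left(\hV^aw_a-Nk\right)+\chi q\right].
\ee
Condition iii) gives $\delta H_B=\beta^B_\xi$. A reference term built from the
prescribed data may be added without effect.

Let $H_\Delta$ be any smooth function on $\cD$. With the corner term of
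\cite{Hayward,Booth}, the action is
\be
\label{action}
I=\int dt\left\{\int_\Sigma\left(P^{ab}\dot h_{ab}+\Pi^a\dot\cA_a\right)
+\frac1{8\pi}\oint_S\eta\,\dot\ep-C[\xi]-H_B+H_\Delta\right\}.
\ee
We vary it through admissible histories, with variations that vanish near the
initial and final times. In $\beta^S_\xi$ the term containing $\delta k$ and
$\delta l$ is proportional to $\delta\theta=0$. The shear term
$\Theta^{ab}\delta\sigma_{ab}$ also vanishes, because $\Theta$ is trace-free
and $\delta\sigma$ is pure trace. Substituting $w=\omega-d\eta$ in the rest
gives
\be
\label{subs}
\oint\left[\kappa_0\,\delta\ep+\hV^a\delta(\ep w_a)\right]
=\oint\left[(\kappa_0-\hV(\eta))\,\delta\ep+\hV^a\delta(\ep\omega_a)
+(\Lie_{\hV}\ep)\,\delta\eta\right].
\ee
The corner term contributes $\oint(\dot\ep\,\delta\eta-\dot\eta\,\delta\ep)/8\pi$.
Altogether we have the off-shell identity
\be
\label{dI}
\delta I=\int dt\left\{(\text{bulk terms})
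+\frac1{8\pi}\oint_S(\dot\ep-\Lie_{\hV}\ep)\,\delta\eta
+\delta H_\Delta-\varpi\right\}.
\ee
The bulk terms are the constraints and Hamilton's equations multiplied by
variations, and
\be
\label{varpi}
\varpi=\oint_S\left[\frac{\kappa}{8\pi}\,\delta\ep
+\frac1{8\pi}\hV^a\delta(\ep\omega_a)+\chi\,\delta q-q\hV^a\delta\fa_a
-\frac{N\ep}{4\pi}f^a\delta\fa_a\right].
\ee

\section{Physical quantities and thermodynamics}
\label{phys}

\subsection{The first law for arbitrary horizons}
\label{first}

Variations supported in the interior of $\Sigma$ give the Einstein-Maxwell
equations, and by continuity these hold at $\Delta$. We first work out what
they imply for an admissible history.

Since $\dot\theta=0$ and $N>0$, equation (\ref{e2}) gives $\Theta=0$ and
$f=0$. Then $\dot\sigma=\Lie_{\hV}\sigma$, and the $\delta\eta$ term in
(\ref{dI}) drops out. If $\psi_t$ is the flow of $-\hV$ starting at $t_1$,
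then $\psi_t^*\sigma(t)=\sigma(t_1)$. This metric is balanced with respect to
both $\sigma_0$ and $\psi_t^*\sigma_0$, so the two coincide. Hence the shift
is a rigid rotation,
\be
\label{rigid}
\hV=-\Omega_i(t)\,\varphi_i .
\ee
It need not be a symmetry of $\sigma$.

Next, $\hat F=d\fa+Q_m\ep_0$ and (\ref{rigid}) give
$\iota_{\hV}\hat F=\Lie_{\hV}\fa+\Omega_i\,dm_i$. Equations
(\ref{e3})--(\ref{e5}) therefore become
\be
\label{drag}
\dot\omega=\Lie_{\hV}\omega+d\kappa,\qquad
\dot\fa=\Lie_{\hV}\fa-d\Phi,\qquad \dot q=\Lie_{\hV}q,
\ee
where $\Phi\equiv\chi-\Omega_im_i$. For $Q_m=0$ this is the usual Coulomb
potential of the null part of $T$. Time derivatives and rotations both
preserve the property of being divergence-free with respect to $\sigma_0$.
Taking the divergence of the first two equations shows that $\kappa$ and
$\Phi$ are harmonic on $S$. They are therefore constant on each cross-section,
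which is the zeroth law.

Now insert (\ref{rigid}), $f=0$, and $\chi=\Phi+\Omega_im_i$ into
(\ref{varpi}). The $\varphi_i$ and $x_i$ are not varied, so comparison with
(\ref{charges}) gives
\be
\label{work}
\varpi=\frac{\kappa}{8\pi}\,\delta A+\vec\Omega\cdot\delta\vec J
+\Phi\,\delta Q .
\ee

Every variation in $\cD$, with any time dependence, comes from a variation
through admissible histories. One extends the changes in $\sigma$, $w$, $q$,
and $\hA$ into a collar of $S$, and then adjusts $l$ and $V_\perp$ to maintain
condition i). Thus a solution of the field equations has $\delta I=0$ if and
only if, at each time and for all variations in $\cD$,
\be
\label{firstlaw}
\boxed{\;\delta H_\Delta=\frac{\kappa}{8\pi}\,\delta A
+\vec\Omega\cdot\delta\vec J+\Phi\,\delta Q\;}
\ee

This restricts $H_\Delta$. If every point of $\cD$ occurs on some critical
history, then (\ref{firstlaw}) shows that $H_\Delta$ is constant along paths
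in a level set of $(A,Q,\vec J)$. By Lemma \ref{L1} it is a function of those
five numbers, and
\be
\label{pfl}
\frac{\kappa}{8\pi}=\frac{\partial H_\Delta}{\partial A},\qquad
\Omega_i=\frac{\partial H_\Delta}{\partial J_i},\qquad
\Phi=\frac{\partial H_\Delta}{\partial Q}.
\ee

Conversely, take any smooth $H_\Delta(A,Q,\vec J)$. Take also any
Einstein-Maxwell region with a non-expanding inner boundary, foliated by
copies of $\Sigma$ that meet a timelike outer boundary orthogonally. Put the
first cross-section in standard form. Along the generators the geometry does
not change, so a time flow satisfying (\ref{rigid}) merely rotates the initial
element of $\cD$. The second equation of (\ref{pfl}) is then an ordinary
differential equation on the compact group $SO(3)$, and it has a solution for
all $t$. This fixes $T$ on $\Delta$, and we extend it to the rest of the
region.

Choose $\eta$ and the gauge so that each cross-section is in standard form.
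The argument leading to (\ref{drag}) shows that $\kappa$ and $\Phi$ are
uniform. We may still add a function $c(t)$ to $\eta$, which adds $\dot c$ to
$\kappa$. We may also make a gauge transformation equal to $\lambda(t)$ near
$S$, which subtracts $\dot\lambda$ from $\Phi$. These two choices enforce the
remaining equations of (\ref{pfl}). We have proved the following.

\begin{thm}
\label{T1}
Consider the action (\ref{action}), for any fixed $\Lambda$ and $Q_m$.
\begin{enumerate}
\item[(a)] On an admissible solution of the Einstein-Maxwell equations,
$\Delta$ is shear-free and carries no electromagnetic flux, $\hV$ is the rigid
rotation (\ref{rigid}), and $\kappa$ and $\Phi$ are constant on each
cross-section.
\item[(b)] An admissible history is critical if and only if it solves those
equations and obeys the first law (\ref{firstlaw}).
\item[(c)] If every element of $\cD$ occurs on a critical history, for some
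data on $B$, then $H_\Delta$ is a function of $A$, $Q$, and $\vec J$ alone.
\item[(d)] For every smooth $H_\Delta(A,Q,\vec J)$, every foliated
Einstein-Maxwell region as above can be given a time flow, null normal, and
gauge that make it a critical history, with the data that it induces on $B$.
\end{enumerate}
\end{thm}

By (\ref{e1}) and (\ref{drag}) the horizon data only rotate, so $A$, $Q$, and
$|\vec J|$ are conserved. If $H_\Delta$ is an invariant of the geometry, it
depends on $\vec J$ only through $|\vec J|$. Then $\vec\Omega$ is parallel to
$\vec J$, and $\vec J$, $\vec\Omega$, $\kappa$, and $\Phi$ are constant in
time as well. If one also generates the cross-sections by the flow of $\ell$,
then $N=e^\eta$ and $T=\ell-\Omega_i\varphi_i$. In that case $\kappa$ is the
acceleration of $\ell$ and $\Delta$ is weakly isolated. This is the adapted
flow of time of \cite{Booth}, obtained here without a symmetry.

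\subsection{Physical interpretation and calibration}

Set $\Lambda=0$, and write $A=4\pi R_\Delta^2$ and $\bar Q^2=Q^2+Q_m^2$. The
Kerr-Newman calibration of \cite{ABL,Booth} assigns an energy to every
axisymmetric horizon. By Theorem \ref{T1}(c), it has exactly one extension to
all horizons that is compatible with our boundary conditions:
\be
\label{energy}
H_\Delta=\frac{\sqrt{(R_\Delta^2+\bar Q^2)^2+4|\vec J|^2}}{2R_\Delta}.
\ee
Equations (\ref{pfl}) then give
\[
\kappa=\frac{R_\Delta^4-\bar Q^4-4|\vec J|^2}{4R_\Delta^4H_\Delta},\qquad
\vec\Omega=\frac{\vec J}{R_\Delta^2H_\Delta},\qquad
\Phi=\frac{Q\,(R_\Delta^2+\bar Q^2)}{2R_\Delta^2H_\Delta}.
\]
All of these are smooth on the whole of $\cD$, including at $\vec J=0$. This
is the advantage of retaining three rotations. No covariant rule can assign a
single axial vector field to every horizon, since for Schwarzschild that field
would have to be invariant under $SO(3)$. The shift $-\Omega_i\varphi_i$
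avoids the difficulty by passing smoothly through zero.

For $Q_m=0$, the scaling of (\ref{energy}) gives a Smarr formula, which can be
written as a two-surface integral:
\[
H_\Delta=\frac{\kappa A}{4\pi}+2\,\vec\Omega\cdot\vec J+\Phi Q
=\oint_S\left[\frac{\ep}{4\pi}\big(\kappa+\omega(\hV)\big)
+q\big(\Phi-2\fa(\hV)\big)\right].
\]
This extends the energy integral of \cite{Booth} to every non-expanding
horizon.

\section{Comparison with Brown-York}
\label{BYsec}

The energy $H_\Delta$ belongs to the horizon, and Theorem \ref{T1} does not
relate its variation to that of $H_B$. We now determine when an energy
measured outside the horizon can obey a first law of any kind.

\subsection{Energy measured away from the horizon}

In this subsection $\Sigma$ is any connected manifold whose only boundary is
$S$. It may be the previous $\Sigma$ with $B$ removed, or it may have ends of
any type. Let $z$ solve the constraints, with $\theta=0$ and standard form on
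$S$. A perturbation $v=\delta z$ is a \emph{linearized solution} if $Lv=0$. A
compact support is allowed to meet $S$.

\begin{defn}
Let $\cS$ be a vector space of linearized solutions with $\delta\theta=0$ on
$S$, which contains all such solutions of compact support. A linear functional
$\cE$ on $\cS$ is {\bf distant} if it vanishes on those of compact support.
\end{defn}

The variations of the ADM and Brown-York energies are examples. We assume no
continuity of $\cE$ and no decay of the fields.

Let $\cK$ be the space of solutions of $L^*\xi=0$. These are the multipliers
whose evolution leaves $z$ fixed, that is, the Killing initial data
\cite{Moncrief}. The space is finite-dimensional (appendix \ref{app}). For
$\xi\in\cK$ and compactly supported $v$, equation (\ref{green}) reads
\be
\label{green2}
\int_\Sigma\xi\cdot Lv=\beta_\xi(v),
\ee
with $\beta_\xi$ evaluated on $S$. By the \emph{boundary values} of $v$ we
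mean the values of $v$ and of the first derivatives of its metric component.
They determine $\beta_\xi(v)$ and $\delta\theta$. The following lemma is
proved in appendix \ref{app}.

\begin{lem}
\label{L2}
Let $z$ solve the constraints on a connected manifold with compact boundary.
Let $v$ be a compactly supported perturbation with $\int\xi\cdot Lv=0$ for all
$\xi\in\cK$. Then there is a compactly supported linearized solution with the
same boundary values as $v$.
\end{lem}

Compactly supported gauge transformations, and compactly supported
diffeomorphisms tangent to $S$, give compactly supported elements of $\cS$.
Both $\cE$ and, by (\ref{green2}), every $\beta_\xi$ with $\xi\in\cK$ vanish
on them. After subtracting such a perturbation we may assume that any given
$v\in\cS$ preserves standard form. We do so whenever we write $\delta\vec J$.

Suppose now that $\cE$ is determined by the variation of the horizon geometry.
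We need only a weak form of this assumption:
\be
\label{hyp}
\cE(v)=0\quad\text{for all }v\in\cS\text{ with }
\delta\sigma=\delta w=\delta q=\delta\hA=0\text{ on }S.
\ee

\paragraph{Step 1: a Killing field exists.}
Let $\cU$ be the space of compactly supported perturbations, not necessarily
solutions, for which $\delta\sigma$, $\delta w$, $\delta q$, $\delta\hA$, and
$\delta\theta$ vanish on $S$. In $\cU$ the function $\delta l=-\delta k$ is
arbitrary, and (\ref{beta}) reduces to
$\oint\ep(N-V_\perp)\,\delta l/8\pi$. Hence the $\xi\in\cK$ for which
$\beta_\xi$ vanishes on $\cU$ form the subspace
\[
\cK_0=\{\xi\in\cK: V_\perp=N\text{ on }S\}.
\]

Let $v\in\cS$ satisfy $\beta_\xi(v)=0$ for all $\xi\in\cK_0$. Since $\cK$ is
finite-dimensional, there is a $v_1\in\cU$ with $\beta_\xi(v_1)=\beta_\xi(v)$
for all $\xi\in\cK$. Cut $v_1-v$ off away from $S$ and apply (\ref{green2})
and Lemma \ref{L2}. This gives a compactly supported solution $v_2$ with the
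boundary values of $v_1-v$. It has $\delta\theta=0$, so it lies in $\cS$ and
$\cE(v_2)=0$. The solution $v+v_2$ has the boundary values of $v_1$, so
(\ref{hyp}) gives $\cE(v)=\cE(v+v_2)=0$.

Thus $\cE$ vanishes on the common kernel of the finite-dimensional family
$\{\beta_\xi:\xi\in\cK_0\}$. It must therefore equal one of its members.

\paragraph{Step 2: its flux is the first law.}
Let $\xi\in\cK_0$. The left-hand sides of (\ref{e1})--(\ref{e5}) all vanish.
Equation (\ref{e2}) forces $N\Theta=0$ and $Nf=0$ at every point, whatever the
sign of $N$. The others then give
\[
\Lie_{\hV}\sigma=0,\qquad \Lie_{\hV}w=-d\kappa_0,\qquad
\iota_{\hV}\hat F=d\chi,\qquad \Lie_{\hV}q=0 .
\]
So $\hV$ preserves the geometry $(\sigma,dw,q,\hat F)$. By uniqueness of the
standard form it also preserves $\sigma_0$, $\omega$, and $\fa$, and in
particular $\hV=-\Omega_i\varphi_i$. Define $\kappa=\kappa_0-\hV(\eta)$ and
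$\Phi=\chi-\Omega_im_i$. Then $d\kappa=-\Lie_{\hV}\omega=0$ and
$d\Phi=\Lie_{\hV}\fa=0$.

Consider any perturbation that preserves $\theta=0$ and standard form. In
(\ref{beta}) the terms containing $\delta\theta$, $N\Theta$, and $Nf$ vanish.
Using (\ref{subs}) with $\Lie_{\hV}\ep=0$, we are left with
\be
\label{flux}
\beta_\xi=\frac{\kappa}{8\pi}\,\delta A+\vec\Omega\cdot\delta\vec J
+\Phi\,\delta Q .
\ee

\paragraph{Step 3: the constants are those of a Killing field.}
Suppose that $\cE$ equals the right-hand side of (\ref{flux}) for some given
constants, and call that expression $\mu$. Let $\cU'$ be the space of all
compactly supported perturbations that preserve $\theta=0$ and standard form.
If $v\in\cU'$ has $\beta_\xi(v)=0$ for all $\xi\in\cK$, then by Lemma \ref{L2}
it shares its boundary values with a compactly supported solution. Hence
$\mu(v)=0$. It follows that $\mu=\beta_\xi$ on $\cU'$ for some $\xi\in\cK$.

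Since $\mu$ vanishes on $\cU\subset\cU'$, this $\xi$ lies in $\cK_0$, and Step
2 applies to it. By Lemma \ref{L1}, $\delta A$, $\delta\vec J$, and $\delta Q$
are independent on $\cU'$. The constants of $\xi$ are therefore the given
ones.

\medskip
The right-hand side of (\ref{flux}) plainly satisfies (\ref{hyp}), so we have
proved the following.

\begin{thm}
\label{T2}
Let $z$ solve the Einstein-Maxwell constraints with $\theta=0$ on the boundary
sphere $S$, and let $\cE$ be a distant functional. The following are
equivalent.
\begin{enumerate}
\item[(a)] $\cE$ satisfies (\ref{hyp}).
\item[(b)] There are constants $\kappa$, $\vec\Omega$, and $\Phi$ such that
$\cE=\kappa\,\delta A/8\pi+\vec\Omega\cdot\delta\vec J+\Phi\,\delta Q$ on
$\cS$.
\item[(c)] There are Killing initial data $\xi$ with $V_\perp=N$ on $S$ such
that $\cE=\beta_\xi$ on $\cS$.
\end{enumerate}
Given any constants as in (b), $\xi$ can be chosen to have that surface
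gravity, angular velocity, and potential. In particular $(N,V)\not\equiv0$
unless $\kappa$ and $\vec\Omega$ both vanish, and the horizon geometry is
axisymmetric if $\vec\Omega\neq0$.
\end{thm}

Thus work terms for the shape or the higher multipoles of the horizon can
never occur in such a law.

The argument also applies in the setting of \cite{SW,McC}, where $S$ is not
assumed to be marginally trapped and $\delta\theta$ is unrestricted. Then
$\delta k$ and $\delta l$ are independent in Step 1, and we obtain
$N=V_\perp=0$ on $S$. For such multipliers (\ref{e1}) and
(\ref{e3})--(\ref{e5}) hold with no condition on $\theta$, so Step 2 goes
through. Hamilton's equations also give
\[
\partial_t(l_{ab}\pm k_{ab})=(\Lie_{\hV}\pm\kappa_0)(l_{ab}\pm k_{ab}).
\]
For Killing data, the tensors $Y^\pm_{ab}=e^{\pm\eta}(l_{ab}\pm k_{ab})$
therefore satisfy $\Lie_{\hV}Y^\pm=\mp\kappa Y^\pm$. Since $\hV$ is a Killing
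field of $\sigma$, integrating $\hV(|Y^\pm|^2)$ over $S$ gives
$\kappa\oint\ep\,|Y^\pm|^2=0$. A first law with $\kappa\neq0$ for all
perturbations thus forces $S$ to be totally geodesic in spacetime, as a
bifurcation surface is. No axial symmetry has been assumed.

\subsection{Quasilocal energy}

Return to the compact $\Sigma$ of section \ref{setup}, and form $H_B$ from
prescribed multipliers $(N_B,\hV_B,\chi_B)$. Take $\cS$ to consist of the
linearized solutions with $\delta\theta=0$ on $S$ and
$\delta\sigma=\delta\hA=0$ on $B$, and take $\cE=\delta H_B$. In this case we
can identify the Killing field.

Assume (\ref{hyp}). Consider all perturbations that obey these conditions at
$B$ and the conditions defining $\cU$ at $S$. If one of them is annihilated by
$\beta^B_\xi-\beta^S_\xi$ for every $\xi\in\cK$, then by (\ref{green}) and
Lemma \ref{L2} it has the boundary values of a solution. Hence
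$\delta H_B=0$ for it. On this space of perturbations we therefore have
$\delta H_B=\beta^B_\xi-\beta^S_\xi$ for some $\xi\in\cK$.

Now $\delta k$, $\delta l$, $\delta w$, and $\delta q$ on $B$, together with
$\delta l$ on $S$, are independent. Comparing their coefficients in
(\ref{beta}) and (\ref{HB}) gives $\xi=(N_B,\hV_B,\chi_B)$ on $B$ and
$V_\perp=N$ on $S$. Conversely, for such a $\xi$, equation (\ref{green}) gives
$\delta H_B=\beta^B_\xi=\beta^S_\xi$ on $\cS$, and Step 2 applies.

\begin{cor}
\label{C1}
The variation of the Brown-York Hamiltonian $H_B$ is determined by that of the
horizon geometry if and only if the multipliers prescribed on $B$ extend to
Killing initial data with $V_\perp=N$ on $S$. In that case
$\delta H_B=\kappa\,\delta A/8\pi+\vec\Omega\cdot\delta\vec J+\Phi\,\delta Q$.
\end{cor}

It was argued in \cite{Booth} that the inner and outer energies generally vary
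independently, because energy can be added between the two boundaries.
Corollary \ref{C1} makes this exact and identifies the only exception.

\section{Discussion}
\label{discuss}

We have obtained the first law from an off-shell metric-based action for every
spherical non-expanding horizon in Einstein-Maxwell theory. The boundary
conditions say only that the horizon is null, marginally trapped, and in
standard form. Rigid rotation and the zeroth law follow because the evolution
must preserve that form, and the first law follows because the action must be
stationary.

The two theorems separate two roles that symmetry has played in this subject.
The law for the horizon's own energy needs no symmetry at all. A law for an
energy measured elsewhere needs a Killing field, and if it contains a rotation
term it also needs an axisymmetric horizon. In that case the symmetry is a
consequence of the law.

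Some limits of these results should be stated. Holding $\sigma_0$ fixed is a
boundary condition, just as holding $\varphi$ fixed is in \cite{ABL,Booth},
although unlike that condition it excludes no geometry. On a horizon without
symmetry the value of $|\vec J|$ depends on our choice of standard form, and
we do not claim that this choice is the only possible one. Nor have we shown
that the calibrated $\kappa$ is non-negative on stable horizons. The magnetic
charge is fixed by the bundle and is not varied. Finally, Theorem \ref{T2}
concerns linearized solutions, and it determines the causal character of the
Killing field only when further information is available, as it is at $B$ in
Corollary \ref{C1}.

\appendix
\section{The linearized constraints}
\label{app}

Here we prove Lemma \ref{L2}. It is a variant of the localized solvability
results of Corvino and Schoen \cite{CS} and of Chru\'sciel and Delay
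\cite{CD}. The idea of constructing a solution operator by prolongation and
integration along curves is that of Isett, Mao, Oh, and Tao \cite{IMOT}. We
give a full proof because we need the Maxwell field and prescribed boundary
values. A section is called \emph{flat} on a surface if it vanishes there to
infinite order.

\paragraph{Prolongation.}
Put $j\xi=(N,DN,V,DV,\chi)$. Three of the components of $L^*\xi$ determine the
derivatives of $j\xi$.
\begin{itemize}
\item The equation for $\dot h$ gives $D_{(a}V_{b)}$. Differentiating it and
commuting derivatives gives $D_aD_bV_c$.
\item The equation for $\dot P$ gives $D_aD_bN-h_{ab}D^cD_cN$, and hence
$D_aD_bN$.
\item The equation for $\dot\cA$ gives $D_a\chi$.
\end{itemize}
In each case the result is algebraic and linear in $j\xi$, up to a
differential operator applied to $L^*\xi$. There are therefore a connection
$\nabla$ on a bundle of finite rank and a differential operator $\Xi$ with
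\be
\label{prol}
\nabla j=\Xi L^*,\qquad\text{and so}\qquad j^*\nabla^*=L\,\Xi^* .
\ee
If $\mathsf p$ is the projection with $\mathsf p\,j\xi=\xi$, then also
$j^*\mathsf p^*=1$.

For Killing data $j\xi$ is parallel, so $\xi$ is determined by $j\xi$ at one
point and $\cK$ is finite-dimensional. Moreover, as a compact connected domain
$W$ grows, its spaces of Killing data form a decreasing family of subspaces of
one fibre. They eventually stabilize. We can thus choose $W$, with smooth
boundary and containing a neighbourhood of $\partial\Sigma$ and of the support
of $v$, so that all Killing data on $W$ extend to $\Sigma$.

\paragraph{Integration in a cube.}
In a coordinate cube $[0,1]^3$ we may write
$\nabla^*Y=\sum_i(-\partial_i+\Gamma_i)Y^i$ with smooth matrices $\Gamma_i$.
Let $U_i(y^i,s)$ solve $\partial_iU_i=\Gamma_iU_i$ with $U_i(s,s)=1$, the other
two coordinates being parameters. Fix $\zeta\in C_c^\infty(0,1)$ with integral
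one. For $g$ flat on the faces of the cube, define
\[
M_ig=\zeta(y^i)\int_0^1U_i(y^i,s)\,g(s)\,ds,\qquad
Y^i=-\int_0^{y^i}U_i(y^i,s)\,(g-M_ig)(s)\,ds .
\]
Then $(-\partial_i+\Gamma_i)Y^i=g-M_ig$, with no sum on $i$. The composition
law for $U_i$ gives $Y^i=0$ at $y^i=1$. Hence $Y^i$ and $M_ig$ are flat on all
faces. Since
\[
1-M_3M_2M_1=(1-M_1)+(1-M_2)M_1+(1-M_3)M_2M_1,
\]
we obtain $g-M_3M_2M_1g=\nabla^*Y$ with $Y$ flat on the faces. The operator
$M_3M_2M_1$ integrates over all three coordinates. It has a smooth kernel, and
its output is supported in a fixed compact subset of the open cube.

\paragraph{Solving on $W$.}
Cover $W$ by finitely many such cubes, allowing one face to lie on
$\partial W$, and take a subordinate partition of unity $\rho_\alpha$. Let $g$
now be a value of the constraints that is flat on $\partial W$. Apply the
previous step to each $\mathsf p^*\rho_\alpha g$, extend by zero, apply $j^*$,
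and sum. By (\ref{prol}),
\[
g-Gg=Lv'
\]
for some $v'$ flat on $\partial W$. Here $G$ has a smooth kernel on
$W\times W$, and its output is supported in the interior.

Let $\mathcal I$ be the image under $L$ of the flat perturbations. The
operator $G$ is compact on $L^2(W)$, so the range of $1-G$ is the orthogonal
complement of the finite-dimensional space $Z=\ker(1-G^*)$. The elements of
$Z$ are smooth. If $g$ is flat and orthogonal to $Z$, then $g=g'-Gg'$ for some
$g'\in L^2$. But $g'=g+Gg'$ is then smooth and flat, so $g\in\mathcal I$.

Let $Z_0\subset Z$ consist of the elements orthogonal to $\mathcal I$. They
satisfy $L^*\xi=0$. If a flat $g$ is orthogonal to $Z_0$, then by
finite-dimensional linear algebra some element of $\mathcal I$ has the same
pairings with $Z$ as $g$ does. The difference lies in $\mathcal I$, and hence
so does $g$. Thus every flat $g$ orthogonal to the Killing data is $Lv'$ for a
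flat $v'$.

\paragraph{The boundary.}
It remains to make $Lv$ flat on $\partial\Sigma$. Use Gaussian coordinates with
distance $r$ from the boundary, and suppose that $Lv=O(r^m)$ for some
$m\geq0$. Add a perturbation whose only non-zero components are
\[
\delta h_{ab}=r^{m+2}s\,\sigma_{ab},\qquad
\delta P^{ra}=\delta P^{ar}=r^{m+1}s^a,\qquad \delta\Pi^r=r^{m+1}s' ,
\]
with $s$, $s^a$, and $s'$ defined on the boundary. This has zero boundary
values. Up to $O(r^{m+1})$, it changes the three constraints by
\[
\frac{\sqrt h}{8\pi}(m+2)(m+1)\,s\,r^m,\qquad -2(m+1)\,s_a\,r^m,\qquad
(m+1)\,s'\,r^m .
\]
The $r^m$ term of $Lv$ can therefore be cancelled. By induction and Borel's
lemma there is a smooth $v''$, supported in a collar and with zero boundary
values, such that $g=L(v+v'')$ is flat on $\partial\Sigma$.

By (\ref{green}), $Lv''$ is orthogonal to $\cK$, and so $g$ is too. Solve
$Lv'=g$ on $W$ with $v'$ flat on $\partial W$, and extend $v'$ by zero. Then
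$v+v''-v'$ is a compactly supported linearized solution with the boundary
values of $v$.

\end{document}
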